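\documentclass[a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Factors of explicit polynomials in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{xmp}{Example}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}

\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Valiant's class $\VNP$ is shown to be closed under taking factors over every field of positive characteristic, which settles the remaining case of a conjecture of B\"urgisser.
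Only the degree of the factor enters the bound, so that the multiple may have exponential degree.
The main new tool is a descent theorem for purely inseparable extensions.

\tableofcontents

\section*{Introduction}

If a polynomial in many variables has a short description, one expects its factors to have one too.
The two standard meanings of ``short'' go back to Leslie Valiant \cite{Valiant79}.
The class $\VP$ consists of the families of polynomial degree that are computed by circuits of polynomial size, and the class $\VNP$ consists of the sums of such families over a Boolean cube.
Erich Kaltofen proved in \cite{Kaltofen89} that $\VP$ is closed under taking factors in characteristic zero, and Peter B\"urgisser conjectured that $\VNP$ has the same closure property (conjecture 2.1 of \cite{Burgisser00}).

This conjecture was established in characteristic zero by Chi-Ning Chou, Mrinal Kumar and Noam Solomon in \cite{CKS19}.
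In characteristic $p$, the usual methods produce a power $f^q$ of the factor $f$, where $q$ is a power of $p$ (see \cite{Kaltofen89} and \cite{BKRRSS25}).
Over finite fields, C.~S. Bhargav, Prateek Dwivedi and Nitin Saxena removed this power in \cite{BDS24}, by going through the Boolean complexity of the coefficients.
As far as we know, the conjecture remained open over infinite fields of positive characteristic, such as $\overline{\F}_p$ or $\F_p(T)$.

A second question arises because a circuit of size $s$ may compute a polynomial of degree exponential in $s$.
B\"urgisser's \emph{factor conjecture} (conjecture 8.3 of \cite{Burgisser00}) predicts that its factors of low degree still have small circuits.
He proved this for approximative complexity, in characteristic zero, in \cite{Burgisser04}.
It is shown in \cite{BDS24} that such factors belong at least to $\VNP$, provided that the field is finite and that a separability hypothesis holds.

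We will prove one statement that contains both results of \cite{BDS24}, with no condition on the field, on the factor or on its multiplicity (theorem \ref{main}).
Let $g$ be a nonzero polynomial, over any field of characteristic $p$, which is the sum over a Boolean cube of a circuit of size $s$ and arbitrary degree.
Then every factor of $g$ of degree $d$ is the sum over a Boolean cube of a circuit whose size \emph{and degree} are polynomial in $s$ and $d$.
Together with \cite{CKS19}, this shows that $\VNP$ is closed under taking factors over every field (corollary \ref{closure}).

The argument has three steps.
In the first one, which follows \cite{Malod07}, \cite{KoiranPerifel07} and \cite{KayalSaha12}, coefficients are expressed as sums of dilations by roots of unity.
This makes divided derivatives and Cartier operators available, even when their order is exponential.
It also allows us to extract $q$-th roots of polynomials, but the constants of the circuit are then replaced by their $q$-th roots.
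Over an imperfect field, these may generate an extension of exponential degree.

The second step removes this extension (theorem \ref{descent}).
The new constants define the closed point of an infinitesimal scheme over the ground field.
We construct a nonzero function $\omega$ on this scheme which kills the dependence of our polynomial on the constants, and then apply a Cartier operator.
The Brian\c con--Skoda theorem guarantees that $\omega$ can be built from few factors.

The last step is a closed formula for the $q$-th power of a multiple root (lemma \ref{root}).
It is a variant of Harry Furstenberg's formula from \cite{Furstenberg67}, whose relevance to factorization was discovered in \cite{BKRRSS25}.

We do not settle the corresponding questions for $\VP$.
We only obtain that a counterexample to either of them in characteristic $p$ would separate $\VP$ from $\VNP$ (corollary \ref{separation}).

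Throughout, $p$ is a fixed prime, $R$ is a nonzero \emph{commutative $\F_p$-algebra} and $k$ is a \emph{field of characteristic $p$}.
The constants hidden in $O(\cdot)$ depend only on $p$.
A power of $p$ may be equal to $1$.
We use multi-index notation, and write $[Y^a]F$ for the coefficient of $Y^a$ in $F$; it is a polynomial or a series in the other variables.

\section{Boolean presentations}

This section fixes the complexity measure and collects its formal properties.

A \emph{circuit} over $R$ is a finite directed acyclic graph, with one output node, whose inputs are labelled by variables or by elements of $R$ and whose other nodes are binary sums or products.
Its \emph{size} is its number of nodes.
A circuit of size $s$ computes a polynomial of degree at most $2^s$.

\begin{dfn}
A \emph{presentation} of $f \in R[x_1, \ldots, x_n]$ is a circuit over $R$ that computes a polynomial $C(x, b_1, \ldots, b_m)$ with
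\[
f(x) = \sum_{b \in \{0,1\}^m} C(x,b).
\]
Its \emph{size} is the maximum of $n+m$ and of the size of the circuit, and its \emph{degree} is the total degree of $C$.
The smallest size of a presentation of $f$ is denoted by $N_R(f)$, or by $N(f)$.
\end{dfn}

By definition, a family of polynomials over a field belongs to $\VNP$ when it has presentations whose size and degree are polynomially bounded.
It belongs to $\VP$ when one may also take $m=0$.
Note that $N(f)$ puts no constraint on the degree.

Two standard devices will be used.
First, a Boolean circuit of size $S$ is simulated, on inputs in $\{0,1\}$, by a circuit over $R$ of size $O(S)$.
Second, if an integer $a = \sum_l a_l 2^l$ is given by its binary digits, then
\begin{equation} \label{monomial}
Z^a = \prod_l \bigl(1 - a_l + a_l Z^{2^l}\bigr).
\end{equation}

\begin{prop} \label{formal}
\begin{enumerate}
\item \label{sumprod}
If $N(f_i) \leq s$ for $i = 1, \ldots, r$, then the sum and the product of the $f_i$ have presentations of size $O(rs)$.
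\item \label{subst}
Assume that $N(f) \leq s$.
If we substitute for some variables of $f$ polynomials computed by circuits of total size $s'$, or if we sum $f$ over the Boolean values of some variables, then the result has a presentation of size $O(s+s')$.
\item \label{power}
If $N(f) \leq s$ and $1 \leq a \leq 2^s$, then $N(f^a) = O(s^2)$.
\item \label{scalars}
Let $R'$ be a commutative $R$-algebra which is free of rank $r$, and let $\lambda : R' \to R$ be a linear form, extended coefficientwise to polynomials.
If $N_{R'}(f) \leq s$, then $N_R(\lambda(f)) = O(r^3 s)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a product, use disjoint sets of summation variables.
For a sum, use a common set, and multiply each circuit by the product of the $1-b_l$ over the summation variables that are not part of its presentation.
Assertion \ref{subst} is clear.

Since Frobenius is additive, we have $f^{p^j} = \sum_b C(x,b)^{p^j}$, and so $N(f^{p^j}) = O(s+j)$.
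The expansion of $a$ in base $p$ writes $f^a$ as a product of $O(s)$ such powers, with $j \leq s$.
This gives assertion \ref{power}.

For the last assertion, choose a basis of $R'$ and replace each node by its $r$ coordinates.
A product in $R'$ costs $O(r^3)$ operations in $R$, and $\lambda$ commutes with the summation.
\end{proof}

In particular, a polynomial with coefficients in $k$ which has a small presentation over a finite extension of small degree has one over $k$: take $\lambda$ with $\lambda(1)=1$.

\begin{cor} \label{det}
If the entries of a $d \times d$ matrix $M$ satisfy $N(M_{ij}) \leq s$, then $N(\det M) \leq (sd)^{O(1)}$.
\end{cor}

\begin{proof}
For $b \in \{0,1\}^{d \times d}$, let $\chi(b)$ be the sign of $b$ if it is a permutation matrix, and $0$ otherwise.
This is the difference of two functions with Boolean circuits of size $d^{O(1)}$, and
\[
\det M = \sum_b \chi(b) \prod_{i} \sum_{j} b_{ij} M_{ij}. \qedhere
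\]
\end{proof}

\section{Dilations and coefficients}

We show here that coefficients of exponentially high order can be extracted, and that the degree of a presentation can be repaired at the end of a computation.

Let $Q$ be a power of $p$, let $\gamma$ be a generator of $\F_Q^\times$, and put $J = \{0, \ldots, Q-2\}^t$.
For $j \in J$, we write $\gamma^j = (\gamma^{j_1}, \ldots, \gamma^{j_t})$.

\begin{lem} \label{dilation}
If $F \in R[x, Y_1, \ldots, Y_t]$ has degree at most $Q-2$ in each $Y_i$ and $a \in J$, then we have, over $R \otimes_{\F_p} \F_Q$,
\[
[Y^a]F = (-1)^t \sum_{j \in J} \gamma^{-\langle j, a\rangle} F(x, \gamma^j).
\]
\end{lem}

\begin{proof}
The sum $\sum_{j=0}^{Q-2} \gamma^{jc}$ equals $-1$ if $Q-1$ divides $c$, and $0$ otherwise.
\end{proof}

\begin{prop}[Cartier operators] \label{cartier}
Let $F \in R[x, Y_1, \ldots, Y_t]$ with $N(F) \leq s$.
Let $q \geq 1$ and $r_1, \ldots, r_t \geq 0$ be integers not exceeding $2^s$.
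Then
\[
N\Bigl(\sum_{m \in \mathbb N^t} \bigl([Y^{qm+r}]F\bigr) Z^m\Bigr) \leq s^{O(1)}.
\]
In particular, $N([Y^r]F) \leq s^{O(1)}$.
\end{prop}

\begin{proof}
Since $\deg F \leq 2^s$, we may let each $m_i$ run through the integers with $s+1$ binary digits.
Let $Q$ be the smallest power of $p$ that exceeds $2^{2s+3}$, so that $qm+r \in J$.
By lemma \ref{dilation}, our polynomial is
\[
(-1)^t \sum_m \sum_{j \in J} \gamma^{-\langle j, qm+r\rangle} F(x, \gamma^j) Z^m .
\]
We sum over the binary digits of $m$ and $j$.
Boolean circuits of size $s^{O(1)}$ compute the indicator function of $J$ and the digits of $-\langle j, qm+r \rangle$ modulo $Q-1$.
All the powers are then given by \eqref{monomial}.
We get a presentation of size $s^{O(1)}$ over $R \otimes_{\F_p} \F_Q$.
This algebra is free of rank $O(s)$ over $R$ and has a linear form with $\lambda(1)=1$, so that proposition \ref{formal} applies.
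The last assertion is the case $Z=0$.
\end{proof}

Recall that the \emph{divided derivatives} with respect to a variable $w$ are defined by $\partial_w^{[q]}F = [v^q]F(w+v)$.
It follows from the proposition that $N(\partial_w^{[q]}F) \leq s^{O(1)}$ whenever $N(F) \leq s$ and $q \leq 2^s$.

\begin{prop}[Reduction of the degree] \label{degree}
If $f \in k[x_1, \ldots, x_n]$ has degree $d \geq 1$ and $N(f) \leq s$, then $f$ has a presentation of size and degree $(sd)^{O(1)}$.
\end{prop}

\begin{proof}
In a presentation of size at most $s$, replace the constants $c_1, \ldots, c_r$ by variables $Y_1, \ldots, Y_r$.
We obtain
\[
G(x,Y) = \sum_b C(x,Y,b) \in \F_p[x,Y] \quad \text{with} \quad f = G(x,c).
\]
Let $Q$ be the smallest power of $p$ that exceeds $2^{s+2}$, and let $\lambda : \F_Q \to \F_p$ be linear with $\lambda(1)=1$.
Lemma \ref{dilation}, applied to all the $n+r$ variables, gives
\[
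[x^eY^m]G = \sum_{j,b} \varphi(e,m,j,b), \qquad
\varphi(e,m,j,b) = (-1)^{n+r} \lambda\bigl(\gamma^{-\langle j,(e,m)\rangle} C(\gamma^j, b)\bigr).
\]
We set $\varphi = 0$ when $j \notin J$.
Since $\varphi$ only involves arithmetic in $\F_Q$, it is computed from the binary digits of its arguments by a Boolean circuit of size $s^{O(1)}$.
We give this circuit $p$ outputs, one for each possible value of $\varphi$.

Let each $e_i$ run through the integers with $\lfloor \log_2 d\rfloor + 1$ digits and each $m_i$ through those with $s+1$ digits.
As $f$ has no monomial $x^e$ outside this range,
\begin{equation} \label{expand}
f = \sum_{e,m,j,b} \varphi(e,m,j,b)\, c^m x^e .
\end{equation}
By \eqref{monomial}, the product $c^m x^e$ is a polynomial in $x$ and in the digits of $e$ and $m$, of size and degree $(sd)^{O(1)}$.
The point is that the $c_i^{2^l}$ are constants.

It remains to deal with $\varphi$.
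Introduce a Boolean variable for each gate of its circuit.
The condition that a gate is correctly evaluated has an indicator polynomial of bounded size and degree.
The product $\Pi$ of these indicators equals $1$ at the correct assignment of the new variables and $0$ at all the others.
If $w_0, \ldots, w_{p-1}$ are the variables of the outputs, then $\varphi$ is the sum of $\Pi \cdot \sum_i i w_i$ over all the assignments.
Substituting this in \eqref{expand} gives the required presentation.
\end{proof}

\begin{rmk}
The content of this section is essentially known.
Guillaume Malod \cite{Malod07} studied coefficients of circuits of unbounded degree, and reduced the resulting classes to those of bounded degree in positive characteristic.
For the Boolean complexity of such coefficients, see \cite{KoiranPerifel07} and \cite{KayalSaha12}; interpolation at exponentially many points is also used in \cite{BDS24}.
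The end of the last proof is the proof of Valiant's criterion.
\end{rmk}

\section{Inseparable descent}

The purpose of this section is to show that a purely inseparable extension does not shorten presentations by much, however large its degree.

If $I$ is an ideal in an $\F_p$-algebra and $q$ is a power of $p$, then $I^{[q]}$ denotes the ideal generated by the $q$-th powers of the elements of $I$.
It is generated by the $q$-th powers of any set of generators of $I$.

We will need two facts from commutative algebra, in which a bar denotes integral closure.
Let $S$ be a regular local ring of dimension $t \geq 1$ with infinite residue field.
First, every proper ideal $I$ of $S$ contains an ideal $\mathfrak a$, generated by $t$ elements, with $I \subset \overline{\mathfrak a}$ (existence of reductions, section 8.3 of \cite{HunekeSwanson06}).
Second, an ideal $\mathfrak a$ generated by $t$ elements satisfies $\overline{\mathfrak a^{t+l}} \subset \mathfrak a^{l+1}$ for all $l \geq 0$ (the Brian\c con--Skoda theorem, see \cite{LipmanSathaye81} or chapter 13 of \cite{HunekeSwanson06}).

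\begin{lem} \label{skoda}
Every proper ideal $I$ of such a ring $S$ satisfies $I^{tp} \subset I^{[p]}$.
\end{lem}

\begin{proof}
With $\mathfrak a$ as above, we have
\[
I^{tp} \subset \overline{\mathfrak a^{tp}} \subset \mathfrak a^{t(p-1)+1} \subset \mathfrak a^{[p]} \subset I^{[p]}.
\]
The third inclusion holds because a monomial of degree $t(p-1)+1$ in $t$ generators is divisible by the $p$-th power of one of them.
\end{proof}

\begin{thm}[Inseparable descent] \label{descent}
Let $q = p^e$ and let $K$ be a field extension of $k$ with $K^q \subset k$.
If $f \in k[x_1, \ldots, x_n]$ and $N_K(f) \leq s$, then
\[
N_k(f) \leq (s+e)^{O(1)}.
\]
\end{thm}

\begin{proof}
If $k$ is finite, then $K=k$.
We may therefore assume that $k$ is infinite.
Let $\beta_1, \ldots, \beta_t \in K$ be the constants of a presentation of size at most $s$; we may assume that $t \geq 1$.
Replacing them by variables, we get $G \in \F_p[x,Y]$ with $N_{\F_p}(G) \leq 2s$ and $f = G(x,\beta)$.

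Put $a_i = \beta_i^q \in k$ and
\[
B = k[Y_1, \ldots, Y_t]/(Y_1^q - a_1, \ldots, Y_t^q - a_t).
\]
Let $\mathfrak m$ be the kernel of the evaluation $k[Y] \to K$ at $\beta$.
It is a maximal ideal.
For every $z \in k[Y]$, we have $z^q = z(\beta)^q$ in $B$.
Hence $\mathfrak m^{[q]}B = 0$, and $B$ is a quotient of $S = k[Y]_{\mathfrak m}$.
The ring $S$ is regular local of dimension $t$, and its residue field is infinite.

For $\xi \in k^n$, consider
\[
z_\xi = G(\xi, Y) - f(\xi).
\]
This polynomial has coefficients in $k$ because $f$ does.
It belongs to $\mathfrak m$, and $N_k(z_\xi) = O(s)$.
Let $I$ be the ideal of $S$ generated by all the $z_\xi$.

We construct, by descending induction on $j = e, \ldots, 0$, polynomials $\omega_j \in k[Y]$ such that
\begin{equation} \label{invariant}
\omega_j B \neq 0 \quad \text{and} \quad \omega_j I^{[p^j]} B = 0 .
\end{equation}
We may take $\omega_e = 1$.
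Assume that $\omega_{j+1}$ has been constructed, and consider the products
\begin{equation} \label{candidates}
\omega_{j+1} \, (z_{\xi_1} \cdots z_{\xi_l})^{p^j}, \qquad \xi_1, \ldots, \xi_l \in k^n,
\end{equation}
where repetitions are allowed.
For $l=0$, the product is nonzero in $B$.
For $l \geq tp$, lemma \ref{skoda} gives $z_{\xi_1} \cdots z_{\xi_l} \in I^{[p]}$.
The $p^j$-th power of this element lies in $I^{[p^{j+1}]}$, and the product \eqref{candidates} is zero in $B$.
We let $\omega_j$ be a product \eqref{candidates} which is nonzero in $B$, with $l$ maximal.
Then $l < tp$, and $\omega_j z_\xi^{p^j}$ is zero in $B$ for all $\xi$.
This is \eqref{invariant}.

The polynomial $\omega = \omega_0$ is a product of at most $etp$ factors $z_\xi^{p^j}$ with $j<e$.
It follows from proposition \ref{formal} that
\[
N_k(\omega G) \leq (s+e)^{O(1)}.
\]
Moreover, $\omega \cdot (G(x,Y) - f(x)) \in B[x]$ vanishes at every point of $k^n$.
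Since $k$ is infinite, we obtain
\begin{equation} \label{eigen}
\omega G = \omega f \quad \text{in } B[x].
\end{equation}

The monomials $Y^r$ with $0 \leq r_i < q$ form a basis of $B$ over $k$.
If $H \in k[x,Y]$, then the coordinate on $Y^r$ of its image in $B[x]$ is
\[
\pi_r(H) = \sum_{m \in \mathbb N^t} \bigl([Y^{qm+r}]H\bigr) a^m \in k[x].
\]
Choose $r$ such that the scalar $\pi_r(\omega)$ is nonzero.
Then \eqref{eigen} gives
\[
f = \frac{\pi_r(\omega G)}{\pi_r(\omega)},
\]
and we conclude with proposition \ref{cartier}, followed by the substitution $Z=a$.
\end{proof}

\begin{xmp}
The factor $\omega$ cannot be omitted.
Let $p=q=2$, let $a \in k$ be a nonsquare, and take $\beta_1 = \beta_2 = \sqrt a$ and $G = xY_1Y_2$, so that $f = ax$.
Then $\pi_0(G)=0$.
With $\omega = Y_1Y_2 + a$, we find $\omega G = (a^2 + aY_1Y_2)x$ in $B[x]$, and $\pi_0(\omega G)/\pi_0(\omega) = ax$.
\end{xmp}

\begin{cor}[Extraction of roots] \label{qroot}
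Let $q$ be a power of $p$ and $f \in k[x]$.
If $N_k(f^q) \leq s$, then $N_k(f) \leq s^{O(1)}$.
\end{cor}

\begin{proof}
We may assume that $f = \sum c_m x^m$ is not constant, so that $q \leq 2^s$.
Proposition \ref{cartier}, applied to $f^q = \sum c_m^q x^{qm}$ with $r=0$, gives a presentation of $\sum c_m^q x^m$ of size $s^{O(1)}$.
Apply to its constants the isomorphism $c \mapsto c^{1/q}$ from $k$ onto $K = k^{1/q}$.
The result is a presentation of $f$ over $K$, to which theorem \ref{descent} applies.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item
Over a perfect field, the corollary does not require the theorem.
In that case, Robert Andrews \cite{Andrews20} extracts $p$-th roots from circuits, with no summation, at the cost of a factor $p^{O(n)}$.
\item
Longest products of elements of an ideal that stay outside a Frobenius power are the objects behind the $F$-thresholds of \cite{MTW05}.
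We build such a product one power of $p$ at a time, so that the bound is polynomial in $e$ and not only in $q$.
\end{enumerate}
\end{rmks}

\section{Multiple roots}

We now recover a Frobenius power of a factor from any of its multiples.
The multiplicity is allowed to be exponentially large.

\begin{lem}[Root formula] \label{root}
Let $\psi = \sum_{i \geq 1} \psi_i \tau^i \in R[[\tau]]$, and let $E \in R[[\tau, w]]$ have constant term $c \in R^\times$.
Let $\mu = q\nu$, where $q$ is a power of $p$ and $\nu \geq 1$, and put
\[
P = (w - \psi)^\mu E.
\]
If $i \geq 1$ and $Q > qi$ is a power of $p$, then
\[
\bigl[\tau^{qi} w^{\mu Q - 2q}\bigr] \bigl( P^{Q-1} \, \partial_w^{[q]} P \bigr) = \nu \, c^Q \, \psi_i^q .
\]
\end{lem}

\begin{proof}
We work in $R((w))[[\tau]]$, where $w-\psi$ and $P$ are invertible.
We have
\[
(w+v-\psi)^\mu = \bigl((w-\psi)^q + v^q\bigr)^\nu \equiv (w-\psi)^\mu + \nu (w-\psi)^{\mu-q} v^q \pmod{v^{q+1}}.
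\]
Multiplying by $E(\tau, w+v)$ and taking the coefficient of $v^q$, we get
\[
L := \frac{\partial_w^{[q]}P}{P} = \frac{\nu}{w^q - \psi^q} + \frac{\partial_w^{[q]}E}{E}
= \nu \sum_{j \geq 0} \psi^{qj} w^{-q(j+1)} + \frac{\partial_w^{[q]}E}{E}.
\]
The last term lies in $R[[\tau,w]]$, and only the indices $j \leq i$ contribute to $L_i := [\tau^{qi}]L$.
Therefore
\[
L_i \in w^{-q(i+1)}R[[w]] \quad \text{and} \quad [w^{-2q}]L_i = \nu \psi_i^q .
\]
On the other hand, $P^Q \equiv w^{\mu Q} E(0,w)^Q$ modulo $\tau^Q$, and $E(0,w)^Q \equiv c^Q$ modulo $w^Q$.
Since $qi<Q$, it follows that
\[
[\tau^{qi}](LP^Q) \in c^Q w^{\mu Q} L_i + w^{\mu Q + Q - q(i+1)} R[[w]].
\]
As $Q - q(i+1) > -2q$, the second term does not contribute to the coefficient of $w^{\mu Q - 2q}$.
\end{proof}

\begin{rmk}
Reading a root off a logarithmic derivative is the idea of \cite{Furstenberg67}.
A version for multiple roots in characteristic $p$, with divided derivatives, is used in \cite{BKRRSS25}.
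The form above involves a single power of $P$, which is what we need when $\mu$ and $q$ are exponential.
\end{rmk}

\begin{prop} \label{frobfactor}
Let $g \in k[x_1, \ldots, x_n]$ be nonzero with $N(g) \leq s$, and assume that $k$ has more than $4^s$ elements.
Let $h$ be an irreducible factor of $g$ of degree $d$ that has a nonzero partial derivative.
Write its multiplicity as $\mu = q\nu$, where $q$ is a power of $p$ and $p \nmid \nu$.
Then $N(h^q) \leq (sd)^{O(1)}$.
\end{prop}

\begin{proof}
Write $g = h^\mu u$, and let $h_d$ be the homogeneous part of degree $d$ of $h$.
Note that $\mu d \leq 2^s$.
We first choose a convenient line.

Since $k$ has more than $d+1$ elements, there exists $v \in k^n$ such that $h_d(v) \neq 0$ and such that the derivative $h_v = \sum_i v_i\, \partial h/\partial x_i$ is nonzero.
Then $h$ does not divide $W = u h_v$.
The polynomial $h(x+yv) \in k[x,y]$ is irreducible, has degree $d$ in $y$ with constant leading coefficient, and does not divide $W(x+yv)$.
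Their resultant with respect to $y$ is therefore a nonzero polynomial in $x$, of degree at most $d \deg W \leq 4^s$.
Choose $o \in k^n$ where it does not vanish, and put
\[
H(x,y) = \frac{h(o+x+yv)}{h_d(v)}.
\]
This polynomial is monic of degree $d$ in $y$.
By the choice of $o$, the polynomial $H(0,y)$ is separable and prime to $u(o+yv)$.

Let $A = k[y]/(H(0,y))$, and let $\alpha \in A$ be the class of $y$.
Then $\partial_y H(0,\alpha)$ and $u(o+\alpha v)$ are invertible in $A$.
By Hensel's lemma, there exists $\psi = \sum_{i \geq 1} \psi_i \tau^i$, with $\psi_i \in A[x]$, such that $H(\tau x, \alpha + \psi) = 0$.
Moreover, $H(\tau x, \alpha + w)$ is the product of $w - \psi$ by a series with constant term $\partial_y H(0,\alpha)$.
It follows that
\[
P := g\bigl(o + \tau x + (\alpha + w)v\bigr) = (w-\psi)^\mu E,
\]
where $E \in A[x][[\tau,w]]$ has a constant term $c \in A^\times$.

We apply lemma \ref{root} over the ring $A[x]$, with $Q$ the smallest power of $p$ that exceeds $qd$.
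We have $N_A(P) = O(s)$, all the exponents in the lemma are at most $2^{O(s)}$ when $i \leq d$, and $\nu c^Q \in A^\times$.
Propositions \ref{formal} and \ref{cartier} then give
\[
N_A(\psi_i^q) \leq s^{O(1)} \quad \text{for } i = 1, \ldots, d.
\]

It remains to take a norm.
Over an algebraic closure $\bar k$, the algebra $A$ splits as $\bar k^d$.
The $d$ components of $\alpha + \psi$ are distinct roots of $H(\tau x, y)$ in the domain $\bar k[x][[\tau]]$.
Hence $H(\tau x, y)$ is the norm of $y - \alpha - \psi$ from $A$ to $k$.
Raising to the $q$-th power, we see that
\[
\Delta := \mathrm{Norm}_{A/k}\Bigl(y^q - \alpha^q - \sum_{i=1}^d \psi_i^q \tau^{qi}\Bigr) \equiv H(\tau x, y)^q \pmod{\tau^{q(d+1)}}.
\]
Now $\Delta$ is a $d \times d$ determinant, whose entries are obtained by applying $k$-linear forms on $A$ to the polynomial between parentheses.
By proposition \ref{formal} and corollary \ref{det}, we have $N_k(\Delta) \leq (sd)^{O(1)}$.
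Since $H$ has degree at most $d$ in $x$,
\[
H(x,y)^q = \sum_{i=0}^d [\tau^{qi}]\Delta \quad \text{and} \quad h(x)^q = h_d(v)^q H(x-o,0)^q .
\]
One more application of proposition \ref{cartier} finishes the proof.
\end{proof}

\section{Closure under factors}

All the ingredients are now in place.
As before, $k$ is an arbitrary field of characteristic $p$.

\begin{thm}[Factor theorem] \label{main}
Let $g \in k[x_1, \ldots, x_n]$ be a nonzero polynomial that has a presentation of size $s$ and arbitrary degree.
Then every factor $f \in k[x_1, \ldots, x_n]$ of $g$ of degree $d \geq 1$ has a presentation over $k$ of size and degree $(sd)^{O(1)}$.
The bound depends on $k$ only through $p$.
\end{thm}

\begin{proof}
By proposition \ref{degree}, it is enough to show that $N_k(f) \leq (sd)^{O(1)}$.
If $k$ has at most $4^s$ elements, proposition \ref{formal} allows us to replace it by an extension of degree $O(s)$ with more than $4^s$ elements.
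Since $f$ is then a product of at most $d$ irreducible polynomials, we may also assume that it is irreducible.

Write $f = f_0(x_1^{q_0}, \ldots, x_n^{q_0})$, where $q_0$ is a power of $p$, as large as possible.
Then $q_0 \leq d$, and $f_0$ is irreducible and has a nonzero partial derivative.
Let $K = k^{1/q_0}$, and let $h \in K[x]$ be obtained by applying the isomorphism $c \mapsto c^{1/q_0}$ to the coefficients of $f_0$.
This polynomial is irreducible over $K$, it has a nonzero partial derivative, and $h^{q_0} = f$.
In particular, it divides $g$ in $K[x]$.

Proposition \ref{frobfactor}, applied over $K$, gives $N_K(h^q) \leq (sd)^{O(1)}$ for some power $q$ of $p$.
Corollary \ref{qroot} gives a bound of the same form for $N_K(h)$, and therefore for $N_K(f)$.
Since $f$ has coefficients in $k$ and $K^{q_0} = k$, the conclusion follows from theorem \ref{descent}.
\end{proof}

\begin{cor}[B\"urgisser's conjecture] \label{closure}
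Over any field, if $(g_n)$ is a family of nonzero polynomials in $\VNP$ and $f_n$ divides $g_n$ for all $n$, then $(f_n)$ belongs to $\VNP$.
\end{cor}

\begin{proof}
In characteristic zero, this statement is proved in \cite{CKS19}.
In characteristic $p$, it follows from the theorem, since $\deg f_n \leq \deg g_n$ is polynomially bounded.
\end{proof}

\begin{cor} \label{separation}
Let $(g_n)$ be a family of nonzero polynomials over $k$, of arbitrary degree, computed by circuits of polynomial size.
Every family $(f_n)$ of factors of polynomially bounded degree belongs to $\VNP$.
In particular, if one such family is not in $\VP$, then $\VP \neq \VNP$ over $k$.
\end{cor}

\begin{proof}
A circuit is a presentation with no summation variables.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item
The dependence on $d$ in the theorem cannot be removed, even for the size alone.
Over $\F_p$, the polynomial $x^{p^n} - x$ has a circuit of size $O(n)$ and at least $2^{p^n/n}$ monic factors, whereas only $2^{O(s \log s)}$ polynomials in $x$ have a presentation of size at most $s$.
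This kind of example goes back to Richard Lipton and Larry Stockmeyer \cite{LiptonStockmeyer78}.
\item
Our proof sums over exponentially many dilations, even when $g$ is given by a circuit.
It therefore does not decide whether $\VP$ is closed under $p$-th roots.
Nor does it give corollary \ref{separation} in characteristic zero, since it relies on the additivity of Frobenius and on arithmetic in finite fields.
\end{enumerate}
\end{rmks}

\end{document}
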